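\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\Po}{\mathcal P}
\newcommand{\B}{{\mathcal P^{op}\times\mathcal P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hc}{\mathcal{H}om}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{{g\ell}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bu}{\bullet}

\begin{document}

\title{Bifunctor cohomology, one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Franjou and Friedlander
that the cohomology of a strict polynomial bifunctor of bidegree $(d,d)$
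is the rational cohomology of $\GL_n$ for every $n\geq d$. The proof is
an induction on the columns of a matrix, and its only computation is the
\v Cech cohomology of punctured affine space. It does not use Kempf's
vanishing theorem, highest weight theory, good filtrations, or the
fundamental theorems of invariant theory.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $k$ is a field of any characteristic, $\V$ is the category
of finite dimensional $k$-vector spaces, and $(-)^\#$ is linear duality.
We write $\Po$ for the category of strict polynomial functors of bounded
degree \cite{FS}. We write $\B$ for the corresponding category of
bifunctors, whose first variable is contravariant and whose second is
covariant \cite{FF}. A bifunctor $T$ gives a rational $\GL(W)$-module
$T(W,W)$ for each $W$ in $\V$. For instance, $\gl=\Hom_k(-,-)$ gives the
adjoint representation.

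The basic theorem of the subject is due to V.~Franjou and
E.~Friedlander \cite[Theorem 1.5]{FF}. For $T$ homogeneous of bidegree
$(d,d)$ and $\dim W\geq d$, it provides a natural isomorphism
\[
\Ext^*_\B(\Gamma^d\gl,T)~\cong~\coh^*_{rat}(\GL(W),T(W,W)).
\]
It also identifies the left side with $\Ext^*_\Po(A_1,A_2)$ when
$T=\hc(A_1,A_2)$. We prove both assertions in Theorem \ref{main}.

The difficulty is to show that injective bifunctors give acyclic
$\GL(W)$-modules. In \cite{FF} this is deduced from \cite[3.13]{FS},
which compares $\Ext$-groups of functors with those of $\GL(W)$. Behind
that result is the fact that polynomial representations have the same
$\Ext$-groups over the Schur algebra as over the group
\cite[3.12.1]{FS}. This fact is a case of a theorem of S.~Donkin
\cite{D} (see also \cite[3.9]{CPS}), which rests on the highest weight
theory of reductive groups and on Kempf's vanishing theorem. A second
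proof of the theorem of \cite{FF} was given by A.~Touz\'e \cite[\S 3]{T};
it also applies over rings and to other classical groups. There,
acyclicity comes from the theory of good filtrations, and the invariants
are determined by the invariant theory of De Concini and Procesi
\cite{DP}.

We replace these inputs by a direct argument. The idea is to prove
acyclicity not only for $\GL_n$, but for each of the groups
\[
1=G_0\subset G_1\subset\cdots\subset G_n=\GL_n,
\]
where $G_c$ consists of the invertible matrices which agree with the
identity outside the first $c$ columns. The quotient $G_c/G_{c-1}$ is the
complement of a linear subspace of $k^n$, so its cohomology has a basis
of Laurent monomials. The inductive step comes down to the sign of one
exponent in these monomials.

The ingredients have precedents. Killing the invariant part of local
cohomology by the weights of a one-parameter subgroup is a method of
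M.~Van den Bergh \cite{VdB} and C.~Teleman \cite{Te} in characteristic
zero. Induction through the stabilizer of a vector is familiar from the
work of Bernstein and Zelevinsky on $p$-adic groups \cite{BZ}. The formal
reduction to injective bifunctors follows \cite{FS} and \cite{FF}, and we
include its proof. Our contribution is the induction of \S\ref{acyc},
which we have not found in the literature. No result of the papers just
mentioned is assumed.

In \S\ref{acyc}, we prove the acyclicity theorem. In \S\ref{comp}, we
deduce the theorem of Franjou and Friedlander. In \S\ref{cons}, we recover
the comparison theorems on which its original proof depended.

\section{Rational cohomology of stabilizers of basis vectors}
\label{acyc}

Groups are affine group schemes over $k$, modules are rational and may be
infinite dimensional, and $\coh^*$ is rational cohomology. A module is
\emph{acyclic} if its cohomology vanishes in positive degrees. Besides
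general homological algebra, we use two facts which hold for any group
$G$ and any $G$-module $E$ \cite[I.4.7, I.4.14--4.16]{J}.
\begin{itemize}
\item[(A)] $\coh^*(G,E)$ is the cohomology of the Hochschild complex
$C^\bu(G,E)$. This complex is functorial in $E$ and has terms
$C^q(G,E)=E\otimes k[G]^{\otimes q}$.
\item[(B)] The module $k[G]\otimes E$ is acyclic, whether $G$ acts on
$k[G]$ by left or by right translation.
\end{itemize}

Let $W=k^n$ with basis $e_1,\dots,e_n$, and let
\[ R~=~k[W]~=~k[x_1,\dots,x_n], \]
on which $\GL_n$ acts by $(gf)(w)=f(g^{-1}w)$. For $0\leq c\leq n$, let
$G_c\subset\GL_n$ be the subgroup fixing each of $e_{c+1},\dots,e_n$. It
consists of the block matrices
$\left(\begin{smallmatrix}X&0\\ Y&1\end{smallmatrix}\right)$ with
$X\in\GL_c$. For $c\geq1$, the stabilizer of $e_c$ in $G_c$ is $G_{c-1}$,
and $G_c$ contains the one-parameter subgroup
\[ \lambda(t)~=~\mathrm{diag}(t,1,\dots,1). \]
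The word \emph{weight} always refers to $\lambda$: a vector has weight
$r$ if $\lambda(t)$ multiplies it by $t^r$. Thus $x_1$ has weight $-1$,
and $x_2,\dots,x_n$ have weight $0$.

We first treat invariants. For a $G_c$-module $N$, we view
$R^{\otimes m}\otimes N$ as the space of polynomial maps $W^m\to N$.

\begin{lemma}\label{dense}
Let $1\leq c\leq n$ and let $N$ be a $G_c$-module.
\begin{enumerate}
\item For $0\leq m\leq c$, evaluation at the $m$-tuple
$(e_{c-m+1},\dots,e_c)$ is injective on
$\coh^0(G_c,R^{\otimes m}\otimes N)$.
\item If all weights of $N$ are $>0$, then
$\coh^0(G_c,R^{\otimes(c-1)}\otimes N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An invariant $f$ satisfies $f(gw)=gf(w)$ after any extension of scalars.
Over an algebraic closure of $k$, the orbit of the given tuple consists
of all $m$-tuples which are linearly independent modulo
$e_{c+1},\dots,e_n$. This is a nonempty open subset of $W^m$, so a
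polynomial map vanishing on it is zero. This proves (1). For $m=c-1$ the
tuple is fixed by $\lambda$, so the value of $f$ there has weight $0$.
Hence (2) follows from (1).
\end{proof}

The next proposition relates $G_c$ to $G_{c-1}$. Cohomology in negative
degrees is understood to be zero.

\begin{prop}\label{step}
Let $1\leq c\leq n$. There is a $G_c$-module $L$, all of whose weights
are $>0$, such that for every $G_c$-module $E$ and every $i$ there is an
exact sequence
\begin{equation}\label{seq}
\coh^{i-c}(G_c,L\otimes E)~\to~\coh^i(G_c,R\otimes E)~\to~
\coh^i(G_{c-1},E).
\end{equation}
\end{prop}

\begin{proof}
Write $G=G_c$ and $Q=G_{c-1}$. Let $G$ act on $k[G]$ by left translation
and let $Q$ act by right translation. The map $g\mapsto ge_c$ embeds $R$
in $k[G]^Q$ as a $G$-submodule, the $x_a$ becoming the entries of the
$c$-th column. Thus
\[ K~=~C^\bu(Q,k[G]) \]
is a complex of $G$-modules which contains $R$, placed in degree $0$, as
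a subcomplex. We claim that \emph{the cohomology of $K/R$ is concentrated
in degree $c-1$ and has only positive weights.}

For an $R$-module $M$, let $\check C(M)$ be the \v Cech complex
\[
\bigoplus_{a\leq c}M[x_a^{-1}]\to
\bigoplus_{a<b\leq c}M[(x_ax_b)^{-1}]\to\cdots\to
M[(x_1\cdots x_c)^{-1}],
\]
placed in degrees $0,\dots,c-1$. Expanding $\det X$ along its last column
shows that $x_1,\dots,x_c$ generate the unit ideal of $k[G]$. Hence
$\check C(k[G])$ is a resolution of $k[G]$. It is a complex of
$Q$-modules, since the $x_a$ are $Q$-invariant. It has a commuting action
of $\lambda$ by left translation, since the $x_a$ are weight vectors.

For $a\leq c$ and $w\in W$, let $s_a(w)$ be the matrix with columns
\[ e_1,\dots,\widehat{e_a},\dots,e_c,\ w,\ e_{c+1},\dots,e_n . \]
It sends $e_c$ to $w$ and has determinant $\pm x_a(w)$. Therefore
$(w,h)\mapsto s_a(w)h$ is an isomorphism of schemes
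\[
\{w\in W: x_a\neq0\}\times Q~\stackrel{\sim}{\to}~\{g\in G: x_a\neq0\},
\]
with inverse $g\mapsto(ge_c,\,s_a(ge_c)^{-1}g)$. So if $y$ is a nonempty
product of variables among $x_1,\dots,x_c$, the $Q$-module $k[G][y^{-1}]$
is $R[y^{-1}]\otimes k[Q]$, with $Q$ acting on the second factor. This
module is acyclic by (B), and its invariants are $R[y^{-1}]$. It follows
from (A) that both inclusions
\[
K~\longrightarrow~\mathrm{Tot}\,C^\bu(Q,\check C(k[G]))~
\longleftarrow~\check C(R)
\]
are quasi-isomorphisms. They preserve weights and agree on $R$. Thus
$K/R$ and $\check C(R)/R$ have the same cohomology, with the same
weights.

The augmented complex $R\hookrightarrow\check C(R)$ is the tensor product
of $k[x_{c+1},\dots,x_n]$ with the $c$ two-term complexes
$k[x_a]\hookrightarrow k[x_a,x_a^{-1}]$. Hence $\check C(R)/R$ has
cohomology only in degree $c-1$, with basis
\[
x_1^{m_1}\cdots x_n^{m_n},\qquad m_1,\dots,m_c<0,\quad
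m_{c+1},\dots,m_n\geq0 .
\]
Such a monomial has weight $-m_1>0$. This proves the claim.

Let $L$ be the $G$-module $\coh^{c-1}(K/R)$. The short exact sequence of
complexes $0\to R\otimes E\to K\otimes E\to(K/R)\otimes E\to0$ gives an
exact sequence in hypercohomology
\[
\mathbb H^{i-1}(G,(K/R)\otimes E)~\to~\coh^i(G,R\otimes E)~\to~
\mathbb H^i(G,K\otimes E).
\]
By the claim, the first term is $\coh^{i-c}(G,L\otimes E)$. By (B), the
terms of $K\otimes E$ are $G$-acyclic, so the last term is the $i$-th
cohomology of
\[ (K\otimes E)^G~=~C^\bu\bigl(Q,(k[G]\otimes E)^G\bigr). \]
Now $(k[G]\otimes E)^G$ is the space of maps $f:G\to E$ with
$f(g)=gf(1)$. Evaluation at $1$ identifies it with $E$ as a $Q$-module,
because $(hf)(1)=f(h)=hf(1)$ for $h\in Q$. By (A), the last term is
therefore $\coh^i(Q,E)$.
\end{proof}

We can now prove the acyclicity theorem.

\begin{thm}\label{vanish}
Let $1\leq c\leq n$ and let $N$ be a $G_c$-module all of whose weights
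are $\geq0$. Then
\[ \coh^i(G_c,R^{\otimes c}\otimes N)~=~0,\qquad i>0. \]
\end{thm}

\begin{proof}
We use induction on $c$ and, for fixed $c$, induction on $i$, treating
all $N$ at once. Put $N'=L\otimes N$, whose weights are $>0$. For
$E=R^{\otimes(c-1)}\otimes N$, the sequence (\ref{seq}) reads
\[
\coh^{i-c}(G_c,R^{\otimes(c-1)}\otimes N')\to
\coh^i(G_c,R^{\otimes c}\otimes N)\to
\coh^i(G_{c-1},R^{\otimes(c-1)}\otimes N).
\]
The right term vanishes: for $c=1$ the group $G_0$ is trivial, and for
$c>1$ we use the induction on $c$.

The left term vanishes trivially if $i<c$, and by Lemma \ref{dense}(2) if
$i=c$. Suppose $i>c$. The constants are a direct summand of the
$G_c$-module $R$, so the left term is a direct summand of
$\coh^{i-c}(G_c,R^{\otimes c}\otimes N')$. As $0<i-c<i$, this group
vanishes by the induction on $i$.
\end{proof}

\section{Comparison of bifunctor cohomology with rational cohomology}
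\label{comp}

Fix $d\geq0$. We use the standard description of strict polynomial
functors as linear functors (see \cite[\S 2.2]{T}, where it is attributed
to Bousfield and Pirashvili). Let $\Gamma^d\V$ be the $k$-linear category
with the same objects as $\V$ and with morphism spaces
\[
[V,V']~=~\Gamma^d\Hom_k(V,V')~=~
\Hom_{\Sym_d}(V^{\otimes d},V'^{\otimes d}).
\]
A homogeneous polynomial map of degree $d$ from $U$ to $U'$ is an element
of $S^d(U^\#)\otimes U'$, or equivalently a linear map $\Gamma^dU\to U'$.
Accordingly, a strict polynomial functor homogeneous of degree $d$ is a
linear functor $A:\Gamma^d\V\to\V$. A bifunctor homogeneous of bidegree
$(d,d)$ is a bilinear functor
$T:(\Gamma^d\V)^{op}\times\Gamma^d\V\to\V$.

All functors and bifunctors below are homogeneous of these degrees. The
action of the scalars in each variable splits $\Po$ and $\B$ into their
homogeneous parts, so $\Ext$-groups may be computed within these parts.
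The bifunctors we need are
\[
\Gamma^d\gl(V,V')=[V,V'],\qquad
\hc(A_1,A_2)(V,V')=\Hom_k(A_1(V),A_2(V')).
\]
A point $g$ of $\GL(W)$ acts on $A(W)$ by $A(g)$ and on $T(W,W)$ by
$T(g^{-1},g)$, where we abbreviate $g^{\otimes d}$ to $g$.

Keeping $W=k^n$, set
\[ P=[W,-],\qquad J=[-,W]^\#,\qquad I=\hc(P,J). \]
Then $I(V,V')=([W,V]\otimes[V',W])^\#$, and the Yoneda lemma gives
\begin{equation}\label{yoneda}
\begin{gathered}
\Hom_\Po(P,A)\cong A(W),\qquad \Hom_\Po(A,J)\cong A(W)^\#,\\
\Hom_\B(T,I)\cong T(W,W)^\#.
\end{gathered}
\end{equation}
So $P$ is projective, while $J$ and $I$ are injective. The hypothesis
$n\geq d$ enters only through the following standard lemma
(cf.\ \cite[2.10]{FS}).

\begin{lemma}\label{resolve}
Assume $n\geq d$. Every functor $A$ has resolutions $P_\bu\to A$ and
$A\to J^\bu$, and every bifunctor $T$ has a resolution $T\to I^\bu$,
whose terms are finite sums of copies of $P$, $J$ and $I$ respectively.
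\end{lemma}

\begin{proof}
Choose a basis of $V$. The $\Sym_d$-module $V^{\otimes d}$ is the direct
sum of the spans of the orbits of basis tensors. An orbit involves at
most $d\leq n$ basis vectors, so its span is isomorphic to a direct
summand of $W^{\otimes d}$. Hence $1_V\in[V,V]$ is a sum of morphisms
which factor through $W$. Consequently a functor vanishing at $W$ is
zero, and so is a bifunctor vanishing at $(W,W)$.

By (\ref{yoneda}), bases of $A(W)$, $A(W)^\#$ and $T(W,W)^\#$ give maps
\[ P^{\oplus r}\to A,\qquad A\to J^{\oplus r},\qquad T\to I^{\oplus s}. \]
By construction, the first is surjective at $W$, the second is injective
at $W$, and the third is injective at $(W,W)$. So the cokernel of the
first and the kernels of the other two are zero. Iterating gives the
resolutions.
\end{proof}

A natural transformation $\Phi:\Gamma^d\gl\to T$ is the same as a family
of elements $\phi_V=\Phi(1_V)\in T(V,V)$ such that
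\[ T(1,f)\,\phi_V~=~T(f,1)\,\phi_{V'},\qquad f\in[V,V'], \]
the common value being $\Phi(f)$. For $T=\hc(A_1,A_2)$, this condition
reads $A_2(f)\phi_V=\phi_{V'}A_1(f)$. We therefore have a natural
isomorphism
\begin{equation}\label{end}
\Hom_\B(\Gamma^d\gl,\hc(A_1,A_2))~\cong~\Hom_\Po(A_1,A_2).
\end{equation}
Since $1_W\in[W,W]$ is $\GL(W)$-invariant, we also have, for any $T$, a
natural map
\[
\epsilon_T:\Hom_\B(\Gamma^d\gl,T)~\to~\coh^0(\GL(W),T(W,W)),\qquad
\Phi\mapsto\phi_W .
\]

\begin{prop}\label{basic}
Let $T=\hc(P,A)$ for some functor $A$; for example, $T=I$. Then $T(W,W)$
is an acyclic $\GL(W)$-module and $\epsilon_T$ is an isomorphism.
\end{prop}

\begin{proof}
The module $T(W,W)=\Hom_k(\Gamma^d\End(W),A(W))$ is the space of
homogeneous polynomial maps $f:\End(W)\to A(W)$ of degree $d$, with
action $(gf)(u)=A(g)f(g^{-1}u)$. Regard a matrix $u$ as the $n$-tuple of
its columns. Then $T(W,W)$ becomes a direct summand of the $G_n$-module
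$R^{\otimes n}\otimes A(W)$. The weights of $A(W)$ are $\geq0$, because
$A(\lambda(t))$ is polynomial in $t$. So Theorem \ref{vanish} with $c=n$
gives acyclicity.

Using (\ref{end}), consider the maps
\[
\Hom_\Po(P,A)~\xrightarrow{\ \epsilon_T\ }~\coh^0(\GL(W),T(W,W))~
\xrightarrow{\ f\mapsto f(1)\ }~A(W).
\]
Their composite is the Yoneda isomorphism. The second map is injective by
Lemma \ref{dense}(1) with $m=c=n$. Hence both maps are bijective. (For
$n=0$, the acyclicity and injectivity used here are trivial.)
\end{proof}

We now obtain \cite[Theorem 1.5]{FF}.

\begin{thm}\label{main}
For every strict polynomial bifunctor $T$ homogeneous of bidegree $(d,d)$
and every $W\in\V$ with $\dim W\geq d$, the map $\epsilon_T$ extends to a
natural isomorphism
\begin{equation}\label{first}
\Ext^*_\B(\Gamma^d\gl,T)~\stackrel{\sim}{\to}~
\coh^*_{rat}(\GL(W),T(W,W)).
\end{equation}
For all strict polynomial functors $A_1,A_2$ homogeneous of degree $d$,
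the isomorphism (\ref{end}) extends to a natural isomorphism
\begin{equation}\label{second}
\Ext^*_\B(\Gamma^d\gl,\hc(A_1,A_2))~\cong~\Ext^*_\Po(A_1,A_2).
\end{equation}
\end{thm}

\begin{proof}
Choose $T\to I^\bu$ as in Lemma \ref{resolve}. By Proposition
\ref{basic}, $I^\bu(W,W)$ is a resolution of $T(W,W)$ by acyclic modules,
and
\[
\epsilon:\Hom_\B(\Gamma^d\gl,I^\bu)~\to~\coh^0(\GL(W),I^\bu(W,W))
\]
is an isomorphism of complexes. Taking cohomology gives (\ref{first}).
This is the unique morphism of $\delta$-functors extending $\epsilon$. In
particular, it is natural in $T$ and agrees with the map of \cite{FF}.

For (\ref{second}), we use the double complex of \cite[\S 2]{FF}. Choose
$P_\bu\to A_1$ and $A_2\to J^\bu$ as in Lemma \ref{resolve}. Since $\hc$
is exact in each variable, the total complex of $\hc(P_\bu,J^\bu)$ is a
resolution of $\hc(A_1,A_2)$. Its terms are finite sums of copies of $I$,
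hence injective. By (\ref{end}), there is an isomorphism of double
complexes
\[
\Hom_\B(\Gamma^d\gl,\hc(P_\bu,J^\bu))~\cong~\Hom_\Po(P_\bu,J^\bu).
\]
Their total complexes compute the two sides of (\ref{second}). Naturality
follows by lifting maps of functors to the resolutions.
\end{proof}

\section{Consequences for polynomial representations}
\label{cons}

Combining (\ref{first}) and (\ref{second}) gives the result of
Friedlander and Suslin which was the starting point in \cite{FF}.

\begin{cor}[cf.\ {\cite[3.13]{FS}}]
If $A_1,A_2$ are homogeneous of degree $d\leq\dim W$, then
\[
\Ext^*_\Po(A_1,A_2)~\cong~\coh^*(\GL(W),\Hom_k(A_1(W),A_2(W))).
\]
\end{cor}

Theorem \ref{vanish} places no restriction on the degree, so it also
gives Donkin's theorem for all classical Schur algebras. A module over
$S(n,d)=[W,W]$ is a $\GL_n$-module through $g\mapsto g^{\otimes d}$.

\begin{cor}[cf.\ \cite{D}]
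For any $n\geq1$, any $d\geq0$, and finite dimensional $S(n,d)$-modules
$M$ and $N$,
\[ \Ext^*_{S(n,d)}(M,N)~\cong~\coh^*(\GL_n,\Hom_k(M,N)). \]
\end{cor}

\begin{proof}
Write $S=S(n,d)$. The proof of Proposition \ref{basic}, with $N$ in place
of $A(W)$, shows that $\Hom_k(S,N)$ is acyclic and that its invariants
are $\Hom_S(S,N)\cong N$. Let $F_\bu\to M$ be a resolution by free
$S$-modules of finite rank. Then $\Hom_k(F_\bu,N)$ is a resolution of
$\Hom_k(M,N)$ by acyclic modules, and its complex of invariants is
$\Hom_S(F_\bu,N)$.
\end{proof}

\end{document}
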